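\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\calclayout

\newcommand{\rarrow}{\longrightarrow}
\newcommand{\ot}{\otimes}
\newcommand{\rop}{{\mathrm{op}}}
\newcommand{\boQ}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cW}{{\mathcal W}}
\newcommand{\ser}{C\langle\!\langle z_1,z_2\rangle\!\rangle}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{Locally finite actions and Faith's conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Faith conjectured that every semiprimary right self-injective ring is
quasi-Frobenius. Assuming that the radical is countably generated as a
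right ideal, we prove this for two classes of residue division rings,
with no bound on their dimension over the center. For the first class
the obstruction is an infinite chain of annihilators in a tensor
product. For the second one, we use noncommutative power series to show
that finitely generated subrings act locally finitely on a certain
bimodule, and then apply the Baire theorem to the stabilizers of its
finite-dimensional subspaces. The conjecture in its full generality is
not settled here.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A ring is quasi-Frobenius if it is self-injective and Artinian on one
side, or equivalently on both. Osofsky~\cite{Os} showed that a perfect
ring which is self-injective on both sides is quasi-Frobenius, and Faith
conjectured that self-injectivity on one side is enough
(see~\cite{FH,NY}). The conjecture is open even for local rings whose
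Jacobson radical $J$ satisfies $J^3=0$; we refer to~\cite{PD} for a
recent discussion.

The difficulty lies in the noncommutativity of the \emph{residue
division rings}, that is, of the division rings occurring in the
Wedderburn decomposition of $R/J$. If $R$ is semiprimary and right
self-injective, then the layers of its socle series are dual to the
layers of its radical series. The dual of an infinite-dimensional right
vector space has larger dimension, but it does so as a \emph{left}
vector space. For a contradiction one needs the dimension to grow on the
right. Ara, Nicholson and Yousif~\cite{ANY} made this bimodule problem
explicit for a family of local rings with $J^3=0$.

The positive results known to us mostly get around this point by a
smallness assumption. Lawrence~\cite{La} treated countable rings. Clark
and Huynh~\cite{CH} assume that the second socle is finitely generated
on the right, and Herbera and Shamsuddin~\cite{HS} that $J/J^2$ is
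countably generated on the left. The work closest to ours is that of
Iovanov~\cite{Io}, who proved the conjecture when the simple modules are
countably generated over a central subring, and for algebras over a
field whose cardinality exceeds the dimension of $R/J$.

In this paper we consider rings for which $J$ is countably generated on
the \emph{right}, the same side on which $R$ is injective. This
assumption puts no bound on the cardinality of $R$ or on its dimension
over the center. Our main result (Theorem~\ref{main-thm}) says that a
semiprimary right self-injective ring of this kind is quasi-Frobenius in
each of the following two situations.

In the first one, the tensor products $E\ot D^\rop$ of the residue
division rings have infinite chains of annihilators, in a sense made
precise in Section~\ref{diagonal-secn}. Unlike the smallness assumptions
above, this condition passes to larger division rings. For instance,
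there is a countable division ring $L$ such that it holds as soon as all
the residue division rings contain~$L$.

In the second one, the residue division rings contain sufficiently free
pairs of elements, and the centralizers of transcendental matrices over
them are countable. The argument here has two steps. We first prove that
every finite set of elements acts locally finitely on a bimodule
attached to a hypothetical counterexample
(Theorem~\ref{locally-finite-thm}). Then we show that such an action,
when it has only countably many finite-dimensional invariant subspaces
at its disposal, forces the right dimension of the dual bimodule to be
uncountable (Theorem~\ref{stabilizer-thm}).

The diagonal arguments that we use are variations on Chase's
lemma~\cite{Ch}. The passage from power series to finite-dimensional
invariant subspaces is modelled on Sch\"utzenberger's theory of
recognizable series (see~\cite{BR}).

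We stress that this falls short of a solution of Faith's conjecture. We
prove nothing about rings whose radical is not countably generated on
the right, or about residue division rings outside the two classes. The
last section contains examples from both classes.

\section{Complete Bimodules}
\label{complete-secn}

In this section we extract from a hypothetical counterexample a single
bimodule, with which we will work in the rest of the paper.

All rings are algebras over a fixed commutative ring $k$, which may
be~$\Z$, and $k$ acts centrally on all bimodules. ``Countable'' includes
finite. Unless stated otherwise, subspaces, bases and dimensions of
bimodules over division rings refer to the \emph{right} action.

Let $D$ and $E$ be division rings and $Q$ be a $D$-$E$-bimodule. Its dual
$Q^*=\Hom_E(Q,E)$ is an $E$-$D$-bimodule with $(efd)(q)=ef(dq)$. We endow
$Q^*$ with the finite topology, in which the annihilators $Q_1^\perp$ of
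the finite-dimensional subspaces $Q_1\subset Q$ form a base of
neighborhoods of zero. A \emph{complete bimodule} is a bimodule $P=Q^*$
with this topology, where $Q$ has countable dimension. Such a $P$ is a
complete metrizable topological group, and it is discrete only if $Q$ is
finite-dimensional.

We call a subset of $P$ \emph{bounded} if it is contained in a
finite-dimensional subspace. The ring $E\ot_kD^\rop$ acts on $P$ by the
rule $(e\ot d)p=epd$. Each of its elements acts continuously and takes
bounded sets to bounded sets. Let us say that a complete bimodule is
\emph{critical} if its dimension is countably infinite and it has a
finite-dimensional dense subspace.

\begin{lem} \label{baire-lem}
Let $P=Q^*$ be a complete bimodule of countable dimension. Then there is
a finite-dimensional subbimodule $Q_0\subset Q$ such that the open
subbimodule $P^\circ=Q_0^\perp=(Q/Q_0)^*$ of $P$ has a
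finite-dimensional dense subspace.
\end{lem}

\begin{proof}
By the Baire theorem, some finite-dimensional subspace $B\subset P$ has
open closure~$\overline B$. So $\overline B\supset Q_1^\perp$ for a
finite-dimensional $Q_1\subset Q$. Since $\overline B$ is a right
subspace, it contains the subbimodule $P^\circ=Q_1^\perp D$. As a left
subspace containing $Q_1^\perp$, this subbimodule has the form
$Q_0^\perp$ with $Q_0\subset Q_1$. Since $P^\circ$ is stable under~$D$,
so is~$Q_0$. Finally, $B\cap P^\circ$ is dense in $P^\circ$, because
$P^\circ$ is open and contained in~$\overline B$.
\end{proof}

The bimodule $P^\circ$ is critical unless it is finite-dimensional. The
next lemma will take care of the latter possibility.

\begin{lem} \label{tensor-lem}
Let $X$ be a nondiscrete complete $E$-$D$-bimodule of finite dimension.
Let $Y$ be a $D$-$E$-bimodule of countably infinite dimension which is
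finite-dimensional on the left. Then $T=X\ot_DY$ is a complete
$E$-$E$-bimodule of countable dimension, and $T^\circ$ is critical.
\end{lem}

\begin{proof}
Write $X=Q^*$, and let $Y'$ be the $E$-$D$-bimodule of left $D$-linear
maps $Y\rarrow D$. Choosing a left basis of $Y$, one sees that the formula
$$
 (x\ot y)(y'\ot q)=x\bigl(y'(y)\,q\bigr)
$$
defines an isomorphism of bimodules $T\cong(Y'\ot_DQ)^*$. So $T$ is
complete. The same formula shows that the map $x\longmapsto x\ot y$ is
continuous for every $y\in Y$. If $x_1,\dots,x_n$ is a basis of $X$, then
$T=\bigoplus_hx_h\ot Y$ has countable dimension.

Suppose that $T^\circ$ is finite-dimensional. Then
$T^\circ\subset\bigoplus_hx_h\ot Y_1$ for a subspace $Y_1\subset Y$ of
some finite dimension~$m$. Choose linearly independent vectors
$y_0,\dots,y_m\in Y$. Since $T^\circ$ is open and $X$ is not discrete,
there is a nonzero $x=\sum_hx_hd_h\in X$ such that
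$x\ot y_j\in T^\circ$ for all~$j$. Then the left multiplication by any
nonzero $d_h$ takes our $m+1$ independent vectors into~$Y_1$. This is
impossible, as it is an injective $E$-linear map.
\end{proof}

\begin{prop} \label{reduction-prop}
Let $R$ be a semiprimary right self-injective ring whose radical $J$ is
countably generated as a right ideal. If $R$ is not quasi-Frobenius, then
there exist uncountable residue division rings $E$ and $D$ of $R$ and a
critical $E$-$D$-bimodule $P$ such that $P^*$ has countable dimension.
\end{prop}

\begin{proof}
Each $J^n/J^{n+1}$ is a quotient of a tensor power of $J/J^2$, so it has
countable length on the right. Hence so does every semisimple subquotient
of~$R_R$. Our assumptions are Morita invariant, and we may suppose that
$R$ is basic. Let $R/J=D_1\times\dots\times D_s$, and let
$e_1,\dots,e_s\in R$ be corresponding orthogonal idempotents.

Denote by $S$ the right socle of~$R$. The radical of the endomorphism
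ring of an injective module consists of the endomorphisms with essential
kernel, so $JS=0$. The modules $e_iR$ are indecomposable, injective and
pairwise nonisomorphic. Therefore their socles $e_iS$ are simple and
pairwise nonisomorphic, and there is a permutation $\nu$ such that $e_iS$
is a one-dimensional $D_i$-$D_{\nu(i)}$-bimodule. The map
$D_i\rarrow\End_R(e_iS)\cong D_{\nu(i)}$ is surjective by the injectivity
of $e_iR$, so it is an isomorphism.

The functor $M\longmapsto M^\vee=\Hom_R(M_R,R_R)$ is exact on
$R$-$R$-bimodules and $R^\vee=R$. So it takes subquotient bimodules of
$R$ to subquotient bimodules of~$R$. If $M$ is a
$D_j$-$D_{\nu(i)}$-bimodule, then $M^\vee=\Hom_R(M,e_iS)$ is the bimodule
$M^*$ with the left action twisted by the isomorphism
$D_i\cong D_{\nu(i)}$.

Let us call a bimodule $M$ over two division rings \emph{small} if $M$,
$M^*$, $M^{**}$,~\dots\ all have countable dimension. This property passes
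to subbimodules, quotients and duals. By the previous paragraph, every
subquotient of $R$ which is a bimodule over two of the rings $D_i$ is
small.

The bimodule $R=R^\vee$ has a finite filtration with the factors
$(J^n/J^{n+1})^\vee$. Since $R$ is not right Artinian, one of the
components $Q=e_i(J^n/J^{n+1})e_j$ has an infinite-dimensional
dual~$Q^*$. If $(Q^*)^\circ$ is infinite-dimensional, we take
$P=(Q^*)^\circ$. Otherwise, $Y=Q^*/(Q^*)^\circ$ is a small bimodule which
is finite-dimensional on the left and infinite-dimensional on the right.
Let us name the two rings so that $Y$ is a $D$-$E$-bimodule.

Now $X=(Y^*)^\circ$ is small, complete and nondiscrete. If it is
infinite-dimensional, we take $P=X$. If not, we take $P=(X\ot_DY)^\circ$,
which is critical by Lemma~\ref{tensor-lem}. In this case $P^*$ is a
quotient of
$$
 (X\ot_DY)^*\cong\Hom_D(X,Y^*)\cong Y^*\ot_DX^*,
$$
which has countable dimension.

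In all three cases $P$ and $P^*$ are uncountable sets of countable
dimension, so both the division rings acting on $P$ are uncountable.
\end{proof}

\section{Two Diagonal Arguments}
\label{diagonal-secn}

Here we play the completeness of a critical bimodule against the
countability of its dimension. Throughout the section, $P$ is a critical
$E$-$D$-bimodule and $A=E\ot_kD^\rop$. We fix finite-dimensional subspaces
$P_0\subset P_1\subset\dotsb$ with union $P$ such that $P_0$ is dense, and
a base $O_0\supset O_1\supset\dotsb$ of open subgroups of~$P$. Notice that
\begin{equation} \label{density}
 P=U+P_0\qquad\text{for every open subgroup $U\subset P$}.
\end{equation}

By a \emph{triangular sequence} in a ring we mean a sequence of pairs of
elements $(\alpha_n,\beta_n)_{n\ge0}$ such that $\alpha_m\beta_n=0$ for
$m<n$, while each product $\alpha_n\beta_n$ generates the whole ring as a
two-sided ideal. Ring homomorphisms preserve triangular sequences.

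\begin{rem}
A simple ring has a triangular sequence if and only if it fails the
ascending chain condition on left annihilators. Indeed, given such a
sequence, the left annihilators of the sets $\{\beta_n\mid n\ge m\}$
strictly increase with~$m$. Conversely, given left annihilators
$I_0\subsetneq I_1\subsetneq\dotsb$, choose
$\alpha_n\in I_{n+1}\setminus I_n$ and then $\beta_n$ with
$I_n\beta_n=0\ne\alpha_n\beta_n$.
\end{rem}

\begin{prop} \label{triangular-prop}
The ring $A$ has no triangular sequence.
\end{prop}

\begin{proof}
Let $\gamma\in A$ satisfy $\sum_i\lambda_i\gamma\mu_i=1$ for some
$\lambda_i$, $\mu_i\in A$. Then $\gamma U$ is unbounded for every open
subgroup~$U$. Indeed, otherwise $\gamma P$ would be bounded
by~\eqref{density}, and so would be $P=\sum_i\lambda_i\gamma P$.

Given a triangular sequence, we can therefore choose elements $w_n\in P$
by induction so that $\beta_nw_n\in O_n$ and $\alpha_n\beta_nw_n$ lies
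outside the bounded set
$$
 \alpha_nP_n-\alpha_n\sum\nolimits_{m<n}\beta_mw_m.
$$
The series $w=\sum_m\beta_mw_m$ converges, and $w\in P_n$ for some~$n$.
By continuity, $\alpha_nw=\alpha_n\sum_{m<n}\beta_mw_m+\alpha_n\beta_nw_n$.
This contradicts the choice of~$w_n$.
\end{proof}

\begin{prop} \label{powers-prop}
For every $\delta\in A$ there exist an integer $j\ge0$ and a
finite-dimensional subspace $B\subset P$ such that
$$
 \delta^jP\subset B+\delta^lP\qquad\text{for all $l\ge j$}.
$$
\end{prop}

\begin{proof}
Assume the contrary. Let an integer $j$, a finite-dimensional subspace
$B$ and an open subgroup $U$ be given. Applying our assumption to the
subspace spanned by $B$ and $\delta^jP_0$, and using~\eqref{density}, we
find $l>j$ and $w\in U$ such that $\delta^jw\notin B+\delta^lP$.

This allows us to construct integers $0=j_0<j_1<\dotsb$ and elements
$w_n\in P$ by induction so that $\delta^iw_n\in O_n$ for all
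$0\le i\le j_n$ and
\begin{equation} \label{escape}
 \delta^{j_n}w_n\notin B_n+\delta^{j_{n+1}}P,
\end{equation}
where $B_n$ is the subspace spanned by $P_n$ and the elements
$\delta^{j_m}w_m$ with $m<n$. The sum $w=\sum_m\delta^{j_m}w_m$ belongs to
some~$P_n$. For this $n$ we have
$$
 \delta^{j_n}w_n=w-\sum_{m<n}\delta^{j_m}w_m
 -\delta^{j_{n+1}}\sum_{m>n}\delta^{j_m-j_{n+1}}w_m,
$$
where the last series converges by the choice of the elements~$w_m$. This
contradicts~\eqref{escape}.
\end{proof}

\section{Locally Finite Actions}
\label{locally-finite-secn}

Our goal now is to turn Proposition~\ref{powers-prop}, which concerns a
single operator, into a statement about the joint action of finitely many
elements of~$E$. The idea is to let free elements of $D$ keep track of
the words in the elements of~$E$.

For a division ring $C$, we denote by $\ser$ the ring of formal power
series in two variables which commute with $C$ but not with each other.
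We will consider the following condition on a division ring~$D$.

\begin{enumerate}
\item[(F)] For every countable division subring $C\subset D$ there exist
elements $b_1$, $b_2\in D$, a division ring $\Phi\supset\ser$, and a
nonzero left $C$-linear map $\varphi\colon D\rarrow\Phi$ such that
$\varphi(xb_i)=z_i\varphi(x)$ for all $x\in D$ and $i=1,2$.
\end{enumerate}

In this situation $b_1$ is transcendental over the prime field, as
$\varphi(xf(b_1))=f(z_1)\varphi(x)$ for every polynomial $f$ over that
field.

\begin{thm} \label{locally-finite-thm}
Let $P$ be a critical $E$-$D$-bimodule, where $D$
satisfies~\textup{(F)}, and let $a_1,\dots,a_r\in E$. Then every
finite-dimensional subspace of $P$ is contained in a finite-dimensional
subspace invariant under the left multiplications by $a_1,\dots,a_r$.
\end{thm}

\begin{proof}
Fix a basis $p_0,p_1,\dots$ of~$P$. Let $C\subset D$ be a countable
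division subring containing all the entries of the matrices of
$a_1,\dots,a_r$ in this basis. Then $P=P_C\ot_CD$, where
$P_C=\bigoplus_np_nC$ is stable under the elements~$a_i$. Choose $b_1$,
$b_2$, $\Phi$ and $\varphi$ as in~(F), and put
$$
 c_i=b_1b_2^i\in D,\qquad u_i=z_2^iz_1\in\Phi\qquad(1\le i\le r).
$$
Then $\varphi(xc_i)=u_i\varphi(x)$, and none of the words $u_i$ is a prefix
of another one.

Consider the right $\Phi$-vector space $W=P_C\ot_C\Phi$, and let
$W_m\subset W$ be the span of the vectors $p_n\ot1$ with $n<m$. Define a
$\Phi$-linear operator $\Theta$ on $W$ by the rule
$\Theta(p\ot f)=\sum_ia_ip\ot u_if$. It is well defined, since the
elements $u_i$ commute with~$C$. Put
$$
 \Delta=1-\Theta\qquad\text{and}\qquad
 \delta=1-\sum\nolimits_ia_i\ot c_i\in E\ot_kD^\rop.
$$
The additive map $\psi=1\ot\varphi\colon P\rarrow W$ satisfies
$\psi\delta=\Delta\psi$. Its image spans $W$ over $\Phi$, because
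$\varphi\ne0$.

First of all, let us check that $\Delta$ is injective. Denote by
$\Theta_m$ the restriction of $\Theta$ to $W_m$ followed by the coordinate
projection $W\rarrow W_m$. The entries of the matrix of $\Theta_m$ are
polynomials in $z_1$, $z_2$ without constant term, so the matrix
$1-\Theta_m$ is invertible over $\ser$. If $v\in W_m$ and $\Delta v=0$,
then $(1-\Theta_m)v=0$, hence $v=0$.

Next we show that $\Delta$ is surjective. Take $j$ and $B$ as in
Proposition~\ref{powers-prop}, and choose $m$ such that $B$ lies in the
span of $p_0,\dots,p_{m-1}$. Applying $\psi$ and passing to the
$\Phi$-linear spans, we obtain
$$
 \Delta^jW\subset W_m+\Delta^lW\qquad\text{for all $l\ge j$}.
$$
Thus $\dim_\Phi\Delta^jW/\Delta^lW\le m$. Since $\Delta$ is injective, this
dimension is equal to $(l-j)\dim_\Phi W/\Delta W$. As $l$ is arbitrary, it
follows that $W=\Delta W$.

Now let $p\in P_C$. There is $v\in W$ with $\Delta v=p\ot1$. Choose a new
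integer $m$ so that both $v$ and $p\ot1$ belong to~$W_m$. Then
$v=(1-\Theta_m)^{-1}(p\ot1)$, so the coordinates of $v$ belong to $\ser$.
We may thus write $v$ as a formal series
$$
 v=\sum\nolimits_\omega v_\omega\ot\omega,\qquad
 v_\omega\in p_0C+\dots+p_{m-1}C,
$$
over all the words $\omega$ in $z_1$ and~$z_2$. Let us compare the
coefficients in the equation $v=p\ot1+\Theta v$. For the empty word we get
$v_\varnothing=p$. Since a word begins with at most one of the
words~$u_i$, we also get $v_{u_i\omega}=a_iv_\omega$. Therefore
$$
 a_{i_1}a_{i_2}\dotsm a_{i_n}p=v_{u_{i_1}u_{i_2}\dotsm u_{i_n}}
 \in p_0C+\dots+p_{m-1}C
$$
for all $n\ge0$ and all $i_1,\dots,i_n$. The $D$-span of these vectors is a
finite-dimensional invariant subspace containing~$p$. It remains to take
sums of such subspaces for finitely many basis vectors.
\end{proof}

\section{Invariant Subspaces and the Main Theorem}
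\label{invariant-secn}

So far we have not used the dual of the critical bimodule. The following
theorem relates its dimension to the supply of invariant subspaces.

\begin{thm} \label{stabilizer-thm}
Let $P$ be an $E$-$D$-bimodule of countably infinite dimension. Suppose
that there is a countable family\/ $\cW$ of finite-dimensional subspaces of
$P$ such that, for every $p\in P$ and every finite subset $H\subset E$,
some member of\/ $\cW$ contains $p$ and is invariant under~$H$.Then $P^*$ has uncountable dimension over~$E$.
\end{thm}

\begin{proof}
Suppose that $P^*$ has a countable basis $f_1,f_2,\dots$\,. For a finite
subset $\cS\subset\cW$, put
$$
 E_\cS=\{\,e\in E\mid eV\subset V\text{ for all }V\in\cS\,\}.
$$
This is a division subring of $E$, since an injective endomorphism of a
finite-dimensional space is bijective. Let
$G_{n,\cS}=f_1E_\cS+\dots+f_nE_\cS\subset P^*$, and let
$N_{n,\cS}\subset G_{n,\cS}$ consist of the functionals vanishing on all
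$V\in\cS$. Then $N_{n,\cS}$ is an $E_\cS$-subspace of dimension at
most~$n$.

We claim that every $f\in P^*$ belongs to a subgroup $G_{n,\cS}$ with
$N_{n,\cS}=0$. Fix $n$ such that $f\in G_{n,\varnothing}$. Among all $\cS$
with $f\in G_{n,\cS}$, choose one for which the dimension $s$ of
$N_{n,\cS}$ over $E_\cS$ is minimal. Assume that $s>0$, and let
$g_1,\dots,g_s$ be a basis of $N_{n,\cS}$. There is $V'\in\cW$ on which
$g_1$ does not vanish and which is invariant under all the coordinates of
$f,g_1,\dots,g_s$ with respect to $f_1,\dots,f_n$. Put
$\cS'=\cS\cup\{V'\}$; then $f,g_1,\dots,g_s\in G_{n,\cS'}$.

Columns with entries in $E_{\cS'}$ which are linearly independent over
$E_{\cS'}$ remain so over~$E_\cS$. Hence $N_{n,\cS}\cap G_{n,\cS'}$ has
dimension at most $s$ over~$E_{\cS'}$. The space $N_{n,\cS'}$ is a proper
subspace in it, as it does not contain~$g_1$. This contradicts the
minimality of $s$ and proves the claim.

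If $N_{n,\cS}=0$, then $G_{n,\cS}$ has zero intersection with the open
subgroup $(\sum_{V\in\cS}V)^\perp$ of~$P^*$. So it is a discrete, hence
closed, subgroup. It is nowhere dense, since $P^*$ is not discrete. We
have covered the complete metrizable group $P^*$ by countably many nowhere
dense subsets, contrary to the Baire theorem.
\end{proof}

In order to count the invariant subspaces, we introduce a second condition
on a division ring $D$ with the prime field~$k_0$.

\begin{enumerate}
\item[(C)] For every $n\ge1$ and every ring homomorphism
$k_0(t)\rarrow M_n(D)$, the centralizer of its image in $M_n(D)$ is
countable.
\end{enumerate}

\begin{lem} \label{counting-lem}
Let $P$ be a nonzero $E$-$D$-bimodule of countable dimension, where $D$
satisfies~\textup{(C)}, and let $t\in E$ be transcendental over~$k_0$.
Then $P$ has only countably many finite-dimensional $t$-invariant
subspaces.
\end{lem}

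\begin{proof}
A finite-dimensional $t$-invariant subspace is invariant under the field
$k_0(t)$. So we have to count the finite-dimensional subbimodules in a
$k_0(t)$-$D$-bimodule $M$ of countable dimension.

The sum of all the simple finite-dimensional subbimodules of $M$ is a
countable direct sum $\bigoplus_iS_i$ of such subbimodules. The
endomorphism ring of each $S_i$ is countable by~(C). Since the bimodules
$S_i$ are cyclic, it follows that there are only countably many bimodule
maps $S_i\rarrow M$. Hence $M$ has only countably many simple
finite-dimensional subbimodules. Applying this to the quotients of $M$ by
finite-dimensional subbimodules, we see by induction that there are only
countably many finite-dimensional subbimodules of each length.
\end{proof}

Now we can put the pieces together.

\begin{thm} \label{main-thm}
Let $R$ be a semiprimary right self-injective $k$-algebra whose Jacobson
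radical is countably generated as a right ideal. Assume that one of the
following conditions holds:
\begin{enumerate}
\item[(a)] for any two (not necessarily distinct) uncountable residue
division rings $E$ and $D$ of $R$, the ring $E\ot_kD^\rop$ has a
triangular sequence;
\item[(b)] every uncountable residue division ring of $R$
satisfies~\textup{(F)} and~\textup{(C)}.
\end{enumerate}
Then $R$ is quasi-Frobenius.
\end{thm}

\begin{proof}
Suppose that $R$ is not quasi-Frobenius, and take $E$, $D$ and $P$ as in
Proposition~\ref{reduction-prop}. In the case~(a),
Proposition~\ref{triangular-prop} gives a contradiction at once.

In the case~(b), the ring $E$ satisfies~(F), so it contains an element $t$
transcendental over the prime field. By Lemma~\ref{counting-lem}, the
family $\cW$ of all finite-dimensional $t$-invariant subspaces of $P$ is
countable. Applying Theorem~\ref{locally-finite-thm} to the finite sets
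$H\cup\{t\}$, we see that $\cW$ satisfies the assumption of
Theorem~\ref{stabilizer-thm}. So $P^*$ has uncountable dimension, contrary
to the choice of~$P$.
\end{proof}

\section{Examples}
\label{examples-secn}

\subsection{Division rings with infinite algebraic subfields}

In this subsection $k$ is a field.

\begin{lem} \label{algebraic-lem}
Let $L$ be a division ring with the center $k$ which contains an algebraic
field extension of $k$ of infinite degree. Then $L\ot_kL^\rop$ has a
triangular sequence.
\end{lem}

\begin{proof}
Choose finite extensions $F_0\subsetneq F_1\subsetneq\dotsb$ of $k$
inside~$L$. Pick $x_n\in F_{n+1}\setminus F_n$, and put
$\alpha_n=x_n\ot1-1\ot x_n$. Let $\beta_n=\sum_ie_i\ot e_i'\in F_n\ot_kF_n$,
where $(e_i)$ and $(e_i')$ are dual bases of $F_n$ for the bilinear form
$(x,y)\longmapsto\lambda(xy)$ given by a nonzero functional
$\lambda\colon F_n\rarrow k$.

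Then $\beta_n\ne0$ and $(x\ot1-1\ot x)\beta_n=0$ for all $x\in F_n$. In
particular, $\alpha_m\beta_n=0$ for $m<n$. On the other hand,
$\alpha_n\beta_n\ne0$, since $x_n\ot1$ and $1\ot x_n$ belong to a basis of
the free $F_n\ot_kF_n$-module $F_{n+1}\ot_kF_{n+1}$. It remains to recall
that the ring $L\ot_kL^\rop$ is simple.
\end{proof}

\begin{cor} \label{algebraic-cor}
Let $L$ be as in Lemma~\textup{\ref{algebraic-lem}}, and let $R$ be a
semiprimary right self-injective $k$-algebra whose radical is countably
generated as a right ideal. If $L$ embeds as a $k$-algebra into every
uncountable residue division ring of $R$, then $R$ is quasi-Frobenius.
\qed
\end{cor}

\begin{ex}
If $R$ is local and $R/J$ has the center $k$, one can take $L=R/J$. So
Corollary~\ref{algebraic-cor} applies whenever $R/J$ contains an infinite
algebraic extension of~$k$.

For a countable example, let $F$ be the cyclotomic $\Z_p$-extension of
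$\boQ$ and $\sigma$ be a topological generator of its Galois group. The
division ring of fractions $L$ of the skew polynomial ring $F[t;\sigma]$
has the center~$\boQ$. Hence the corollary applies to the $\boQ$-algebras
whose residue division rings contain~$L$, whatever their centers and
cardinalities may be.
\end{ex}

\subsection{Free fields}

For a set $X$, we denote by $\boQ(X)$ the free skew field on~$X$. We will
use the following standard facts (see~\cite[Chapters~2, 4 and~6]{Co}). The
ring $\boQ(X)$ is a universal localization of the free algebra, so a
derivation from it into any bimodule can be uniquely prescribed on~$X$.
The division subring generated by a subset $X_0\subset X$ is $\boQ(X_0)$.
Adjoining a central indeterminate $s$ to $\boQ(X)$ produces the free field
on $X$ over $\boQ(s)$. Finally, the free field on two letters has an
antiautomorphism fixing the letters, and by Lewin's theorem~\cite{Le} it
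embeds into the Mal'cev--Neumann series field of the ordered free group on
these letters.

\begin{prop}
For any uncountable set $X$, the division ring $D=\boQ(X)$
satisfies~\textup{(F)} and~\textup{(C)}.
\end{prop}

\begin{proof}
We view $D\ot_\boQ D$ as a bimodule with $a(d\ot d')b=ad\ot d'b$. For
$y\in X$, let $\partial_y\colon D\rarrow D\ot_\boQ D$ be the derivation
taking $y$ to $1\ot1$ and all the other letters to zero.

To prove~(F), choose a countable set $X_0\subset X$ with
$C\subset\boQ(X_0)$, two distinct letters $b_1$, $b_2\in X_0$, and a letter
$y\notin X_0$. Let $K=\boQ(\{b_1,b_2\})$, and let $\Phi$ be the
Mal'cev--Neumann series field over $C$ of the free group on $z_1$, $z_2$,
ordered so that $z_i>1$. Then $\Phi\supset\ser$, and there is an
antiembedding $\iota\colon K\rarrow\Phi$ with $\iota(b_i)=z_i$ whose image
commutes with~$C$. Choose a left $C$-linear retraction
$\pi\colon D\rarrow C$ and a right $K$-linear retraction
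$\rho\colon D\rarrow K$. Define $\varphi$ as the composition of
$\partial_y$ with the map $d\ot d'\longmapsto\pi(d)\,\iota(\rho(d'))$. Then
$\varphi(y)=1$. Since $\partial_y$ is a map of $\boQ(X_0)$-bimodules,
$\varphi$ is left $C$-linear and $\varphi(xb_i)=z_i\varphi(x)$.

To prove~(C), let $T\in M_n(D)$ be the image of $t$, and let
$X_0\subset X$ now be a countable set with $T\in M_n(\boQ(X_0))$. If $Z$
commutes with $T$ and $y\notin X_0$, then
$T\,\partial_yZ-(\partial_yZ)\,T=0$. The space $M_n(D\ot_\boQ D)$ is the
tensor product over $\boQ$ of the space of columns and the space of rows.
Both of them are vector spaces over $\boQ(t)$, so their tensor product is
a free module over the domain $\boQ(t)\ot_\boQ\boQ(t)$. Our equation says
that $t\ot1-1\ot t$ annihilates $\partial_yZ$. Hence $\partial_yZ=0$.

It remains to show that only countably many elements $f\in D$ are
annihilated by all the derivations $\partial_y$ with $y\notin X_0$. Fix a
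countably infinite set $X_1\subset X\setminus X_0$; we claim that every
such $f$ belongs to $\boQ(X_0\cup X_1)$. Write
$f\in D'=\boQ(X_0\cup\{y_1,\dots,y_m\})$ with distinct letters
$y_i\notin X_0$, and choose further distinct letters
$y_1',\dots,y_m'\in X_1$ different from these.

The derivation $\partial$ of $D$ taking each $y_i$ to $y_i'$ and all the
other letters to zero is a sum of compositions of the derivations
$\partial_{y_i}$ with bimodule maps. So $\partial f=0$. Therefore the
homomorphism $\exp(s\partial)\colon D'\rarrow D[[s]]$ fixes~$f$. It also
fixes $X_0$ and takes $y_i$ to $y_i+sy_i'$, so its image is contained in
$D(s)\subset D((s))$. Let us compose it with the automorphism of $D(s)$
which takes each $y_i'$ to $s^{-1}(y_i'-y_i)$ and fixes $s$ and all the
other letters. We obtain a homomorphism $D'\rarrow D(s)$ which fixes $f$
and $X_0$ and takes $y_i$ to~$y_i'$. Its image lies in
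$\boQ(X_0\cup X_1)$, and the claim follows.
\end{proof}

\end{document}
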